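# The hard edge of Ginibre products by Lagrange interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Kuijlaars–Zhang theorem that the correlation kernel of the squared singular values of a product of $M$ Ginibre matrices converges at the hard edge to the Meijer G-kernel. Lagrange interpolation shows that the rescaled kernel is given by the same formula as its limit, with one extra factor. This factor is bounded and tends to 1, which proves the theorem. The argument covers all $M\ge1$ and all real parameters $\nu_j>-1$.

## 1. The theorem

Fix $M\ge 1$ and $\nu_1,\dots,\nu_M>-1$, and put $\nu_0=0$. Fix $c$ with
$$-1-\min(\nu_1,\dots,\nu_M)<c<0 .$$
For the matrix model the $\nu_j$ are non-negative integers, and one may take $c=-\frac12$ as in [KZ]. For a polynomial $q$ and $y>0$, put
$$
m(s)=\prod_{j=1}^M\Gamma(s+1+\nu_j),\qquad
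W_q(y)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}q(s)\,m(s)\,y^{-s-1}\,ds .
$$
The weight $w_k$ of [KZ] is $W_q$ with $q(s)=(s+1+\nu_1)_k$, a polynomial of degree $k$. So $w_0,\dots,w_{n-1}$ span $\{W_q:\deg q<n\}$.

**The kernel.** Let $X_j$ be independent standard complex Gaussian matrices of size $(n+\nu_j)\times(n+\nu_{j-1})$. By [AKW, AIK], the squared singular values of $X_M\cdots X_1$ form a determinantal process with kernel
$$
K_n(x,y)=\sum_{j,k=0}^{n-1}x^j\,(H^{-1})_{kj}\,w_k(y),\qquad H_{jk}=\int_0^\infty y^jw_k(y)\,dy .
$$
As in [KZ], this formula defines $K_n$ for all parameters. It says exactly that
$$
K_n(x,\cdot)\in\{W_q:\deg q<n\},\qquad \int_0^\infty K_n(x,y)\,y^k\,dy=x^k\quad(0\le k<n).\tag{1}
$$
The invertibility of $H$ will follow from Step 1 of the proof.

**The contours.** Let $L$ be the upward broken line through
$$c-d-i\infty,\quad c-d-i,\quad c,\quad c-d+i,\quad c-d+i\infty,$$
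where $d=0$ if $M\ge2$ and $d=\nu_1+3$ if $M=1$. For $M\ge2$ this is the vertical line used in [KZ]. For $M=1$ the limiting integral over the vertical line can diverge. Section 4.2 shows that it agrees with the integral over $L$ whenever it converges.

Let $\Sigma$ be a loop in $\operatorname{Re}t>c$ around $[0,\infty)$, with horizontal tails. It comes from $+\infty$ in the upper half-plane and returns in the lower half-plane.

**The limit functions.** Put
$$
a_k=\frac{(-1)^k}{k!\,m(k)},\qquad h(s)=\frac{m(s)}{\Gamma(-s)} .
$$
The two Meijer G-functions in the theorem are given by their standard series and Mellin–Barnes integral:
$$
f(x)=G^{1,0}_{0,M+1}\Big({-\atop -\nu_0,-\nu_1,\dots,-\nu_M}\,\Big|\,x\Big)=\sum_{k\ge0}a_kx^k,
$$
$$
g(y)=G^{M,0}_{0,M+1}\Big({-\atop \nu_1,\dots,\nu_M,\nu_0}\,\Big|\,y\Big)=\frac1{2\pi i}\int_Lh(s)\,y^{-s-1}\,ds .
$$

**Theorem** ([KZ, Theorem 5.3]). *Uniformly for $x,y$ in compact subsets of $(0,\infty)$,*
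$$
\lim_{n\to\infty}\frac1nK_n\Big(\frac xn,\frac yn\Big)=K(x,y),
$$
*where*
$$
K(x,y)=\int_0^1f(ux)\,g(uy)\,du \tag{2}
$$
*and also*
$$
K(x,y)=\frac1{(2\pi i)^2}\int_Lds\int_\Sigma dt\;\prod_{j=0}^M\frac{\Gamma(s+\nu_j+1)}{\Gamma(t+\nu_j+1)}\;\frac{\sin\pi s}{\sin\pi t}\;\frac{x^ty^{-s-1}}{s-t}. \tag{3}
$$

## 2. Earlier proofs and what is new

The proofs I know follow one of two routes.

**Through a double contour integral.** Kuijlaars and Zhang [KZ] find contour integrals for the biorthogonal functions $P_k,Q_k$. They telescope $\sum_{k<n}P_k(x)Q_k(y)$ into a double integral, open its closed $t$-contour to $\Sigma$, and pass to the limit. The last step needs a majorant that is uniform in $n$. The integrand contains the factor $n^{-t}\Gamma(n)/\Gamma(n-t)$, which is unbounded on $\Sigma$, and the majorant is not written out in [KZ].

The finite-$n$ double integral was rederived by Claeys, Kuijlaars and Wang [CKW]. It is also a case of a general formula of Claeys and Zhang [CZ]; see also Cafasso and Claeys [CC]. Berezin and Strahov [BS] prove a multi-time version of the theorem, and point out that the $s$-contour must be bent when $M=1$.

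**Through a one-fold integral.** The kernel $K_n$ is a multiple of $\int_0^1P_{n-1}(ux)Q_n(uy)\,du$. This identity of [KZ] was extended to Pólya ensembles by Kieburg and Kösters [KK], and Kieburg [Ki] proves a pointwise hard edge limit for a class of these ensembles. Forrester and Li [FL] derive the identity from differential recurrences for $P_k$ and $Q_k$. They then expand $P_{n-1}$ and $Q_n$ separately, which also gives the $1/n$ correction. This is the most elementary earlier route I know.

**What is new** is a proof that goes directly from the definition (1) to the limit, without either intermediate representation.

| Step required | [KZ] | Formula of [CZ], limit as in [KZ] | [FL] | Here |
|---|---|---|---|---|
| Find and verify $P_k,Q_k$ | yes | no | yes | no |
| Sum $P_kQ_k$ by telescoping or recurrences | yes | no | yes | no |
| Derive a finite-$n$ double integral | yes | yes | no | no |
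| Open the $t$-contour and control an unbounded gamma ratio | yes | yes | no | no |

These steps are replaced by one use of Lagrange's formula and the inequality $|\Gamma(z)|\le\Gamma(\operatorname{Re}z)$ for $\operatorname{Re}z>0$.

I do not claim the finite-$n$ identity (5) below as new. It is the residue expansion of the double integrals in [KZ, CZ], which can be read as contour forms of Lagrange's formula. A similar sum of single integrals appears in [ABK]. Inverting the Gram matrix explicitly and taking a termwise hard edge limit goes back to Borodin [Bo], for other ensembles.

The proof uses no result from these papers. It uses Mellin inversion, the reflection formula, and two textbook consequences of Stirling's formula [DLMF, §5.11]:

* **(S)** As $|\tau|\to\infty$, $|\Gamma(\sigma+i\tau)|\sim\sqrt{2\pi}\,|\tau|^{\sigma-1/2}e^{-\pi|\tau|/2}$, uniformly for bounded $\sigma$. As $\sigma\to+\infty$ with $\tau$ bounded, $1/\Gamma(\sigma+i\tau)$ decays faster than any exponential.
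* **(G)** As $n\to\infty$, $n^s\,\Gamma(n-s)/\Gamma(n)\to1$, locally uniformly in $s$.

## 3. Proof of the theorem

By (S), $m$ decays exponentially in vertical strips. Its poles are real and smaller than $c$, so the integral defining $W_q$ may be taken over $L$. Again by (S), $h$ decays exponentially on $L$ if $M\ge2$, while $|h(\sigma+i\tau)|\sim|\tau|^{2\sigma+1+\nu_1}$ if $M=1$. In all cases,
$$
h(s)=O(|s|^{-4})\ \text{ on }L,\qquad\text{and}\qquad \sum_k|a_k|R^k<\infty\ \text{ for every }R>0.\tag{4}
$$

**Step 1: interpolate.** By Mellin inversion,
$$\int_0^\infty W_q(y)\,y^k\,dy=q(k)\,m(k),\qquad k=0,1,2,\dots$$
So (1) says that $K_n(x,\cdot)=W_q$, where $\deg q<n$ and $q(k)=x^k/m(k)$ for $0\le k<n$. There is exactly one such polynomial:
$$
q(s)=\sum_{k=0}^{n-1}\frac{x^k}{m(k)}\prod_{\substack{0\le j<n\\ j\ne k}}\frac{j-s}{j-k}
=\sum_{k=0}^{n-1}\frac{a_kx^k}{(n-1-k)!}\,\frac{\Gamma(n-s)}{(k-s)\,\Gamma(-s)} .
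$$
Here we used $\prod_{j<n}(j-s)=\Gamma(n-s)/\Gamma(-s)$ and $\prod_{j\ne k}(j-k)=(-1)^kk!\,(n-1-k)!$. Insert $q$ into $W_q$ and rescale:
$$
\frac1nK_n\Big(\frac xn,\frac yn\Big)=\sum_{k\ge0}\frac1{2\pi i}\int_L\frac{a_kx^k\,h(s)\,y^{-s-1}}{k-s}\;A_n(k)B_n(s)\,ds,\tag{5}
$$
where
$$
A_n(k)=\prod_{j=1}^k\Big(1-\frac jn\Big),\qquad B_n(s)=\frac{n^s\,\Gamma(n-s)}{\Gamma(n)} .
$$
The sum may run over all $k\ge0$ because $A_n(k)=0$ for $k\ge n$.

**Step 2: let $n\to\infty$.** Clearly $0\le A_n(k)\le1$ and $A_n(k)\to1$. By (G), $B_n(s)\to1$. Moreover, for $s\in L$,
$$
|B_n(s)|\le B_n(\operatorname{Re}s)\le C
$$
with $C$ independent of $n$ and $s$, by (G) on the compact interval $[c-d,c]$. Define
$$
K(x,y)=\sum_{k\ge0}\frac1{2\pi i}\int_L\frac{a_kx^k\,h(s)\,y^{-s-1}}{k-s}\,ds.\tag{6}
$$
Let $R\ge1$, $|x|\le R$ and $0<y\le R$. On $L$ we have $|k-s|\ge|c|$ and $|y^{-s-1}|\le R^dy^{-c-1}$. So (6) converges absolutely by (4), and
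$$
\Big|\frac1nK_n\Big(\frac xn,\frac yn\Big)-K(x,y)\Big|\le\frac{R^d\,y^{-c-1}}{2\pi|c|}\sum_{k\ge0}\int_L|a_k|R^k\,|h(s)|\,\big|A_n(k)B_n(s)-1\big|\,|ds| .\tag{7}
$$
The sum on the right does not depend on $x$ or $y$. It tends to $0$ by (4) and dominated convergence, since $|A_nB_n-1|\le C+1$. This proves the uniform convergence.

**Step 3: rewrite the limit.** In (6), insert
$$\frac1{k-s}=\int_0^1u^{k-s-1}\,du .$$
Fubini's theorem applies by (4), because $|u^{k-s-1}|\le u^{-c-1}$ and $c<0$. The sum over $k$ becomes $f(ux)$ and the integral over $s$ becomes $g(uy)$. This is (2).

For (3), fix $s\in L$ and close $\Sigma$ along $\operatorname{Re}t=N+\frac12$, where $|\sin\pi t|\ge1$. Let the integer $N$ tend to infinity. By (S) and the residue theorem,
$$
\frac1{2\pi i}\int_\Sigma\frac{x^t\,dt}{\Gamma(t+1)\,m(t)\,\sin(\pi t)\,(s-t)}=-\frac1\pi\sum_{k\ge0}\frac{a_kx^k}{k-s}.
$$
By the reflection formula, the remaining factors in (3) are
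$$\Gamma(s+1)\,m(s)\sin(\pi s)\,y^{-s-1}=-\pi\,h(s)\,y^{-s-1}.$$
So (3) equals (6). ∎

## 4. Two complements

Neither is used in the proof above.

### 4.1. A rate, valid down to the hard edge

The $1/n$ correction was computed in [FL]. Inequality (7) gives an error bound of this order that also holds as $y\to0$, where the kernel may be unbounded.

**Proposition.** *For each $R\ge1$ there is a constant $C_R$, depending also on $c$ and the $\nu_j$, such that*
$$
\Big|\frac1nK_n\Big(\frac xn,\frac yn\Big)-K(x,y)\Big|\le\frac{C_R}{n}\,y^{-c-1}
$$
*for all $n\ge1$, all complex $|x|\le R$ and all $0<y\le R$. Here $K$ is given by (2).*

*Proof.* We have $0\le1-A_n(k)\le k(k+1)/(2n)$. Also $B_{j+1}(s)=\varphi(1/j)\,B_j(s)$, where
$$\varphi(v)=(1+v)^s(1-sv),\qquad \varphi'(v)=-s(s+1)\,v\,(1+v)^{s-1}.$$
For $s\in L$ this gives $|B_{j+1}(s)-B_j(s)|\le C|s(s+1)|/(2j^2)$. Summing over $j\ge n$ gives $|B_n(s)-1|\le C|s(s+1)|/n$. Hence
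$$|A_n(k)B_n(s)-1|\le\frac{k(k+1)+C|s(s+1)|}{n}.$$
Insert this into (7). The resulting sum is finite by (4). ∎

### 4.2. The contour when $M=1$

Write $\nu=\nu_1$. We check that using $L$ loses nothing from the statement in [KZ].

**The function $g$ is the usual one.** By Cauchy's theorem we may assume $c+\nu\notin\mathbb Z$. For $s\in L$,
$$|h(s-N)|=|h(s)|\prod_{j=0}^{N-1}\frac{1}{|s-j|\,|s-j+\nu|}.$$
Here $|s-j|\ge j+|c|$, and $|s-j+\nu|$ is bounded away from $0$. So the integral of $h(s)y^{-s-1}$ over $L-N$ tends to $0$ as $N\to\infty$. Summing the residues at $s=-1-\nu-k$ gives
$$g(y)=\sum_{k\ge0}\frac{(-1)^ky^{\nu+k}}{k!\,\Gamma(k+1+\nu)}=y^{\nu/2}J_\nu(2\sqrt y),$$
as in [KZ, §5.3].

**Formula (3) holds on the vertical line whenever that integral converges.** Fix $x,y>0$. After the $t$-integration, the $s$-integrand is
$$\Phi(s)=h(s)\,y^{-s-1}\sum_{k\ge0}\frac{a_kx^k}{k-s}.$$
Let $p\ge0$ be the least integer with $\kappa=\sum_kk^pa_kx^k\ne0$. This is the order of vanishing of $f$ at $x$. Expand $1/(k-s)$ in powers of $1/s$, and use $|k-s|\ge|s|$ for $\operatorname{Re}s<0$ to bound the remainder. The sum in $\Phi$ is then $-\kappa s^{-p-1}(1+O(1/|s|))$.

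By Stirling's formula, as $T\to\infty$, uniformly for $0\le v\le d$,
$$
|\Phi(c\pm iT)|\asymp T^{2c+\nu-p},\qquad \Phi(c-v\pm iT)=\Phi(c\pm iT)\,(y/T^2)^v\,\big(1+O(1/T)\big).
$$
So the integrals of $\Phi$ over the horizontal segments joining $L$ to $c+i\mathbb R$ at heights $\pm T$ have modulus $\asymp T^{2c+\nu-p}/\log T$. Cauchy's theorem leaves two cases.

* If $2c+\nu\le p$, the improper integral over $c+i\mathbb R$ converges and equals the integral over $L$.
* If $2c+\nu>p$, it diverges. For $c=-\frac12$ and $f(x)\ne0$, this happens exactly when $\nu>1$.
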